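\documentclass[11pt,twoside,reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\numberwithin{equation}{section}

\begin{document}

\title[A priori estimates in the full subcritical range]{A priori estimates for
local and nonlocal superlinear parabolic problems in the full subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a priori estimates for possibly sign-changing solutions of the parabolic
Choquard problem with any subcritical exponent. This confirms a conjecture of
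Quittner, and the range is optimal. For local nonlinearities and the classical or
fractional Laplacian, we obtain the same estimates assuming only the
Ambrosetti--Rabinowitz condition and growth slower than the critical power.
We also prove that radial solutions of the Schr\"odinger-Poisson-Slater problem in
a ball with exponent $q\in(2,3)$ blow up in finite time if their energy becomes
negative. The proofs use differences of the solution at two times, a weighted
energy and a localized Pohozaev identity.

\vskip 0.2cm
{\bf AMS Classification:} 35K58; 35B45; 35B44; 35R11.
\vskip 0.1cm

{\bf Keywords:} A priori estimates, blow-up, Choquard nonlinearity,
Ambrosetti--Rabinowitz condition, fractional Laplacian,
Schr\"odinger-Poisson-Slater problem
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$ be bounded and open, $\alpha\in(0,1]$ and
$\cA=(-\Delta)^\alpha$. We study the problem
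\begin{equation}\label{AF}
\begin{aligned}
u_t+\cA u&=\cF(u)&\quad&\hbox{in }\Omega\times(0,T),\\
u&=0&&\hbox{in }(\R^n\setminus\Omega)\times(0,T),\\
u(\cdot,0)&=u_0\in L_\infty(\Omega),
\end{aligned}
\end{equation}
where $T\le\infty$ and $\cF$ is a local or nonlocal operator with potential $\Phi$,
$\Phi(0)=0$. The energy is
$E(v)=\frac12\int_{\R^n}|(-\Delta)^{\alpha/2}v|^2\,dx-\Phi(v)$.
A solution is a function $u\in C([0,T),L_2(\Omega))$ which is bounded on
$\Omega\times[0,t']$ for each $t'<T$ and satisfies the variation-of-constants
formula. It need not be unique or maximal. If the problem is well posed, then
$T_{max}(u_0)$ denotes the maximal existence time.
Given $\delta,c_0>0$, our aim is the estimate
\begin{equation}\label{AE}
\|u(t)\|_\infty\le C(\delta,c_0)\ \hbox{ for }t\in[0,T-\delta),
\quad\hbox{if }\|u_0\|_\infty\le c_0
\end{equation}
(where $\infty-\delta=\infty$), together with its variant
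\begin{equation}\label{AE0}
\|u(t)\|_\infty\le C(c_0)\ \hbox{ for }t\in[0,T),
\quad\hbox{if }\|u_0\|_\infty\le c_0\hbox{ and }\inf_{0<t<T}E(u(t))\ge-c_0.
\end{equation}
The constants must be independent of $u$ and $T$. We set
$p_S(\alpha):=(n+2\alpha)/(n-2\alpha)$ if $n>2\alpha$, $p_S(\alpha):=\infty$
otherwise, and $p_S:=p_S(1)$.

After recalling what is known (Subsection~\ref{s1}), we state our results for
nonlocal nonlinearities (Subsection~\ref{s2}) and for local ones
(Subsection~\ref{s3}).

\subsection{Known results}\label{s1}

Let first $\alpha=1$ and $\cF(u)=f(u)$. Cazenave and Lions \cite{CL84} proved
\eqref{AE} for global solutions when $f$ satisfies the Ambrosetti--Rabinowitz
condition $f(u)u\ge\theta\int_0^uf$ with $\theta>2$ and grows at most like $|u|^p$.
For $n\ge2$ they needed $p<p_{CL}:=(3n+8)/(3n-4)$. For $f(u)=|u|^{p-1}u$, the whole
range $p<p_S$ was reached by Giga \cite{G86} for nonnegative solutions and by
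Quittner \cite{Q99} for arbitrary ones. The bootstrap argument of \cite{Q99} was
extended in \cite{Q03} to nonlinearities lying between two sufficiently close
subcritical powers. As pointed out in \cite[Subsection~1.2]{Q24}, it does not work
under the general hypotheses of \cite{CL84}; see also \cite[Section~2.2]{QS26} for
a recent account. For indefinite nonlinearities $a(x)|u|^{p-1}u+h(x,u)$, the
estimate in \cite{ABKQ08} requires $p<\hat p$ with some $\hat p<p_S$.

The closest work on nonlocal problems is that of Quittner \cite{Q24}, which builds
on results of Ianni \cite{I12}. For smooth $\Omega$ it contains three theorems.

(a) For the Choquard nonlinearity
\begin{equation}\label{Cho}
\cF(u)=\Bigl(\int_\Omega\frac{|u(y)|^p}{|x-y|^{n-\gamma}}\,dy\Bigr)|u|^{p-2}u
\end{equation}
with $\alpha=1$, $\gamma=2$ and $3\le n\le5$, estimate \eqref{AE} holds if
$2\le p<p^*$, where $p^*<p_S$ is explicit \cite[Theorem~1.2]{Q24}. The optimal
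condition is conjectured there to be $p<p_S$.

(b) For the Schr\"odinger-Poisson-Slater nonlinearity
\begin{equation}\label{SPS}
\cF(u)=|u|^{q-1}u-u-\lambda\Bigl(\int_\Omega\frac{u^2(y)}{|x-y|}\,dy\Bigr)u,
\qquad n=3,\ \alpha=1,\ \lambda>0,
\end{equation}
negative energy leads to finite time blow-up and \eqref{AE} holds, provided
$q\in(3,5)$, or $q=3$ and $\Omega$ is starshaped \cite[Theorem~1.1]{Q24}.
For $q\in(2,3)$ and $\Omega$ starshaped, solutions with nonnegative energy are
estimated and the others are shown to be unbounded. Finite time blow-up and
\eqref{AE} are left open in that range.

(c) Estimate \eqref{AE} holds for $\alpha\in(0,1)$ and $\cF(u)=|u|^{p-1}u$ with
$1<p<p_S(\alpha)$ \cite[Theorem~1.3]{Q24}.

We know of no later improvement of these results.

\subsection{Nonlocal nonlinearities}\label{s2}

Our first theorem proves the conjecture in (a), for all dimensions, all Riesz
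kernels and all $\alpha$.

\begin{theorem}\label{thmCho}
Let $\alpha\in(0,1]$, $\gamma\in(0,n)$, $p>1$, and let $\cF$ be given by \eqref{Cho}.

(i) If $(n-2\alpha)p<n+\gamma$, then \eqref{AE} and \eqref{AE0} hold.

(ii) If $\alpha=1$, $\Omega$ is a ball, $p\ge2$ and $(n-2)p\ge n+\gamma$, then
\eqref{AE} fails, even for nonnegative global solutions.
\end{theorem}

In particular, all the conclusions of \cite[Theorem~1.2]{Q24} extend from $p<p^*$
to $p<p_S$; see Table~\ref{tab}.

\begin{corollary}\label{cor}
Consider \eqref{Cho} with $\alpha=1$, $\gamma=2$, $3\le n\le5$, $2\le p<p_S$ and
$\Omega$ smooth. Let $X=L_q(\Omega)$, $\frac n2(p-1)<q\le\infty$. Then \eqref{AE}
and \eqref{AE0} hold for $u_0\in X$, with $\|\cdot\|_X$ in place of
$\|\cdot\|_\infty$. Moreover:

(i) $E(u(t))\to-\infty$ as $t\to T_{max}(u_0)$ whenever $T_{max}(u_0)<\infty$.

(ii) $T_{max}:X\to(0,\infty]$ is continuous.

(iii) The set $\mathcal G$ of initial data of global solutions is closed in $X$,
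and for $u_0\in\partial\mathcal G$ all elements of $\omega(u_0)$ are nontrivial
steady states.
\end{corollary}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
$n$ & $p_{CL}$ & $p^*$ \cite{Q24} & Theorem~\ref{thmCho} (optimal)\\ \hline
3 & $3.4$ & $4.589\ldots$ & $5$\\ \hline
4 & $2.5$ & $2.911\ldots$ & $3$\\ \hline
5 & $2.090\ldots$ & $2.299\ldots$ & $7/3$\\ \hline
\end{tabular}
\end{center}
\caption{Upper bounds on $p$ for \eqref{Cho} with $\alpha=1$, $\gamma=2$.}
\label{tab}
\end{table}

In (b) we remove the geometric assumption for $q=3$. We also settle the range
$q\in(2,3)$ for radial solutions in a ball, the class used in \cite{I13,Q24} to
construct radial steady states.

\begin{theorem}\label{thmSPS}
Let $\cF$ be given by \eqref{SPS}. Assume either that $q\in[3,5)$, or that
$q\in(2,3)$, $\Omega$ is a ball and $u_0$ is radial. Then \eqref{AE} and
\eqref{AE0} hold, and $T_{max}(u_0)<\infty$ if and only if $E(u(t))<0$ for some $t$.
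\end{theorem}

We have not been able to treat nonradial solutions for $q\in(2,3)$.

\subsection{Local nonlinearities}\label{s3}

The next theorem removes the restriction $p<p_{CL}$ from the result of \cite{CL84}
without any additional hypothesis, and extends (c) to the same class of
nonlinearities.

\begin{theorem}\label{thmLoc}
Let $\alpha\in(0,1]$ and $\cF(u)=f(\cdot,u)$, where $f$ is a Carath\'eodory
function. Set $F(x,u):=\int_0^uf(x,s)\,ds$. Let $p=p_S(\alpha)$ if $n>2\alpha$, and
let $p\in(1,\infty)$ be arbitrary if $n\le2\alpha$. Assume that
\begin{equation}\label{AR}
f(x,u)u\ge\theta F(x,u)-C_0\quad\hbox{for some }\theta>2,\ C_0\ge0,
\end{equation}
and that for each $\eps>0$ there is $C_\eps$ with
\begin{equation}\label{growth}
|f(x,u)|\le\eps|u|^p+C_\eps .
\end{equation}
Then \eqref{AE} and \eqref{AE0} hold.
\end{theorem}

\begin{remark}\rm {\bf The role of the assumptions.}
Let $\alpha=1$ and $n\ge3$. Condition \eqref{growth} says that $f=o(|u|^{p_S})$.
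It cannot be relaxed to $f=O(|u|^{p_S})$, because \eqref{AE} fails for
$f=|u|^{p_S-1}u$ in a ball \cite{NST84}. Linear functions $f$ show that $\theta=2$
cannot be allowed. No sign condition is imposed on $F$. Thus the theorem applies to
$f=a(x)|u|^{r-1}u$ for every $a\in L_\infty(\Omega)$ and every $r\in(1,p_S)$.
We do not claim that polynomial growth is optimal if $n\le2\alpha$.
\qed\end{remark}

\begin{remark}\rm {\bf The methods.}
As in \cite{CL84,Q99}, we start from bounds on $\|u\|_2$ and $\iint u_t^2$, which
come from Levine's concavity argument \cite{L73}. For Theorem~\ref{thmCho} we then
test the equation with $u(t)-u(s)$ instead of $u(t)$. This gives an inequality whose
constant does not depend on $|t-s|$, and it replaces the bootstrap of \cite{Q99}.

For Theorem~\ref{thmLoc} we use a Gaussian weighted energy of the type introduced
by Giga and Kohn \cite{GK87}. Such energies are known to yield Morrey estimates for
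power nonlinearities, see \cite{CDZ07,S17} and, for non-convex domains, \cite{MTZ}.
We scale the weight according to the critical exponent, whatever the actual growth
of $f$. The resulting errors are absorbed by the unweighted bound on $\iint u_t^2$,
so neither scale invariance nor convexity is needed.
\qed\end{remark}

\section{Proofs}

Functions on $\Omega$ are extended by zero, $\|\cdot\|_r$ is the $L_r$-norm and
$\langle\cdot,\cdot\rangle$ is the scalar product in $L_2$. The positive constants
$c,C$ may depend on $\Omega,\alpha,\cF,c_0,\delta$, but not on $u$ or $T$.

\subsection{Auxiliary results}

Let $\cL$ denote $(-\Delta)^\alpha$ on $\R^n$. Set $\Gamma(v,w):=\nabla v\cdot\nabla w$
if $\alpha=1$, and
$$\Gamma(v,w)(x):=\frac{c_{n,\alpha}}2\int_{\R^n}
\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{n+2\alpha}}\,dy\quad\hbox{if }\alpha<1,$$
where $c_{n,\alpha}$ is the usual constant in the definition of $\cL$.
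Let $H$ be the closure of $C_c^\infty(\Omega)$ in $H^\alpha(\R^n)$, with the scalar
product $(v,w)_H:=\int_{\R^n}\Gamma(v,w)$. Then $\cA$ is the self-adjoint operator
in $L_2(\Omega)$ defined by this form. We have $\|v\|_H^2\ge\lambda_1\|v\|_2^2$ with
$\lambda_1>0$, and $H\hookrightarrow L_r$ for finite $r\le2^*:=p_S(\alpha)+1$.

The semigroup $e^{-t\cA}$ is a contraction in $L_\infty$. Its kernel is nonnegative
and dominated by that of $e^{-t\cL}$, hence (see \cite{BG60} for $\alpha<1$) by
\begin{equation}\label{ker}
Ct^{-\frac n{2\alpha}}\psi\bigl(t^{-\frac1{2\alpha}}(x-y)\bigr),\qquad
\psi(y):=\begin{cases}e^{-|y|^2/4}&\hbox{if }\alpha=1,\\
(1+|y|^2)^{-(n+2\alpha)/2}&\hbox{if }\alpha<1.\end{cases}
\end{equation}

All our operators $\cF$ map bounded subsets of $L_\infty$ into bounded subsets of
$L_\infty$, are continuous on such sets in the $L_2$-norm, and satisfy
$\Phi(v)-\Phi(w)=\int_0^1\langle\cF(w+s(v-w)),v-w\rangle\,ds$. By the linear
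$L_2$-theory, every solution therefore belongs to
$$H^1_{loc}((0,T),L_2)\cap L_{2,loc}((0,T),D(\cA))\cap C((0,T),H),$$
and $E(u(t))$ is locally absolutely continuous with derivative $-\|u_t\|_2^2$.

We set $T':=T-\delta$ when proving \eqref{AE}. When proving \eqref{AE0} we set
$T':=T$ and assume $E(u(t))\ge-c_0$. Since
$\|u(t)\|_\infty\le c_0+\int_0^t\|\cF(u(s))\|_\infty\,ds$, there is
$t_1=t_1(c_0)\in(0,1]$ such that $\|u(t)\|_\infty\le c_0+1$ for $t\le2t_1$. We may
thus assume $T'>2t_1$. The estimate $\|e^{-t\cA}v\|_H\le t^{-1/2}\|v\|_2$ then gives
$E(u(t_1))\le C$.

Both of our arguments end with the following observation. Let $t'<T'$ and suppose
that $M:=\sup_{t\le t'}\|u(t)\|_\infty>2(c_0+1)$. Then $\|u(t_0)\|_\infty\ge M/2$
for some $t_0\in(2t_1,t']$, and so
\begin{equation}\label{final}
\frac M2\le\|e^{-\tau\cA}u(t_0-\tau)\|_\infty+\tau\sup_{t\le t'}\|\cF(u(t))\|_\infty,
\qquad0<\tau\le\frac{t_1}2.
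\end{equation}

\begin{lemma}\label{lemL}
Assume that for some $\theta>2$ and $C_0\ge0$,
\begin{equation}\label{F1}
\langle\cF(v),v\rangle\ge\theta\Phi(v)-C_0,\qquad v\in H\cap L_\infty.
\end{equation}
Then
\begin{equation}\label{B}
\sup_{t_1\le t<T'}\bigl(\|u(t)\|_2+|E(u(t))|\bigr)+\int_{t_1}^{T'}\|u_t\|_2^2\,dt\le C.
\end{equation}
In addition, $T<\infty$ if $E(u(t))<-C_0/\theta$ for some $t$.
\end{lemma}

\begin{proof}
Set $Y:=\|u\|_2^2$, $z:=-E(u)-C_0/\theta$ and $\mu:=(\theta/2-1)\lambda_1$.
Then $z\ge-C_1$ on $[t_1,T)$ with some $C_1>0$, and
\begin{equation}\label{Neh}
\tfrac12Y'=\langle u_t,u\rangle\ge\bigl(\tfrac\theta2-1\bigr)\|u\|_H^2+\theta z
\ge\mu Y+\theta z,\qquad 4Yz'\ge(Y')^2.
\end{equation}
If $z(s)>0$, then $z'/z\ge\frac\theta2Y'/Y$ for $t>s$. Hence
$Y'\ge2\theta z(s)(Y/Y(s))^{\theta/2}$, and integration gives $T<\infty$ and
\begin{equation}\label{life}
(T-s)z(s)\le C_*Y(s),\qquad C_*:=\frac1{\theta(\theta-2)}.
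\end{equation}

Next suppose that $s\ge t_1$ and $\mu Y(s)>4\theta C_1$. By \eqref{Neh},
$Y'\ge\mu Y$ and $z'\ge\mu Y'/4$ on $(s,T)$. If $t:=s+\mu^{-1}\log4<T$, then
$Y(t)\ge4Y(s)$ and
$$z(t)\ge-C_1+\tfrac\mu4(Y(t)-Y(s))\ge\tfrac\mu8Y(t).$$
By \eqref{life}, in either case $T-s\le T_1:=\mu^{-1}(\log4+8C_*)$.
Consequently $Y\le C$ on $[t_1,s_0]$, where $s_0:=\max(t_1,T-T_1)$. If $T=\infty$,
this bound holds on $[t_1,\infty)$ and $z\le0$, so \eqref{B} follows.

Let $T<\infty$. For $s_0\le s<t<T'$ we have
$\|u(t)-u(s)\|_2^2\le(t-s)(z(t)+C_1)$. If $T'=T$, then $z\le c_0$, and \eqref{B}
follows because $T-s_0\le T_1$. If $T'=T-\delta$, then $z\le C_*Y/\delta$ on
$[t_1,T')$ by \eqref{life}. Hence $Y(t)\le4Y(s)+C$ whenever $t-s\le\delta/(4C_*)$.
A bounded number of such steps covers $[s_0,T')$, so $Y$ and $z$ are bounded.
\end{proof}

Estimates \eqref{B} and \eqref{Neh} imply
\begin{equation}\label{good}
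\|u(t)-u(s)\|_2\le C|t-s|^{1/2},\qquad\|u(t)\|_H^2\le C(1+\|u_t(t)\|_2)
\end{equation}
on $[t_1,T')$, the second inequality for a.e.\ $t$. The next proposition is the key
to Theorems~\ref{thmCho} and~\ref{thmSPS}. Set $S(v):=1+\|v\|_H^2+|\Phi(v)|$.

\begin{proposition}\label{prop}
Let $u$ satisfy \eqref{B}. Assume that for all $B,\eps>0$ and all
$v,w\in H\cap L_\infty$ with $\|v\|_2,\|w\|_2\le B$, inequality \eqref{F1} holds
with $C_0=C_0(B)$, and
\begin{equation}\label{F2}
\langle\cF(v),w\rangle\le\eps S(v)+C(\eps,B)S(w).
\end{equation}
Then $\|u(t)\|_r\le C(r)$ on $[0,T')$ for every $r\in(2,2^*)$.

Assume in addition that there are $r\in(2,2^*)$ and $\varkappa\in(0,1+2\alpha r/n)$
such that, for all $B>0$,
\begin{equation}\label{F3}
\|\cF(v)\|_\infty\le C(B)(1+\|v\|_\infty^\varkappa)\quad\hbox{if }\|v\|_r\le B.
\end{equation}
Then $\|u(t)\|_\infty\le C$ on $[0,T')$.
\end{proposition}

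\begin{proof}
Write $S(t):=S(u(t))$. Since $E$ is bounded, $S(t)\le C(1+\|u(t)\|_H^2)$. Let
$s,t\in[t_1,T')$, where $t$ is a time at which the equation holds in $L_2$.
Testing it with $u(t)-w$, $w:=u(s)$, and using \eqref{F1} and \eqref{F2} with
$\eps$ small, we get
$$\begin{aligned}
\langle u_t,u-w\rangle
&=-\|u\|_H^2+\langle\cF(u),u\rangle+(u,w)_H-\langle\cF(u),w\rangle\\
&\ge\bigl(\tfrac\theta2-1\bigr)\|u\|_H^2-C-\|u\|_H\|w\|_H-\eps S(t)-CS(s)\\
&\ge cS(t)-CS(s).
\end{aligned}$$
By \eqref{good}, there is $C_1\ge1$, independent of $s$ and $t$, such that
\begin{equation}\label{key}
S(t)\le C_1\bigl(S(s)+|t-s|^{1/2}\|u_t(t)\|_2\bigr).
\end{equation}

Fix $r\in(2,2^*)$ and $\vartheta\in(0,1)$ such that
$\|v\|_r\le C\|v\|_2^{1-\vartheta}\|v\|_H^\vartheta$ on $H$. Define $L>1$ by
$L^{1-\vartheta}=4(2C_1)^\vartheta$ and set $\tau_j:=t_1L^{-j}$, $j\ge0$.
Let $t_0\in[2t_1,T')$. By \eqref{B} we can choose $s_j\in[t_0-\tau_j,t_0]$ such that
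the equation holds at $s_j$ and $\|u_t(s_j)\|_2^2\le C/\tau_j$. Then $S(s_0)\le C$ by
\eqref{good}, and \eqref{key} gives
$$S(s_{j+1})\le C_1S(s_j)+CL^{1/2}.$$
Hence $S(s_j)\le C(r)(2C_1)^j$ by induction. Interpolating with the first inequality
in \eqref{good}, we obtain
$$\|u(s_{j+1})-u(s_j)\|_r\le C(r)\bigl(L^{-(1-\vartheta)}(2C_1)^\vartheta\bigr)^{j/2}
=C(r)2^{-j}.$$
Since $\|u(s_0)\|_r\le C(r)$ and $u(s_j)\to u(t_0)$ in $L_2$, summation yields
$\|u(t_0)\|_r\le C(r)$.

Now assume \eqref{F3}. By \eqref{ker} and \eqref{final},
$M/2\le C_2\tau^{-n/(2\alpha r)}+C\tau M^\varkappa$. If $M$ is large, we may take
$\tau=(4C_2/M)^{2\alpha r/n}$. Then $M\le CM^{\varkappa-2\alpha r/n}$, so $M\le C$.
\end{proof}

The last lemma is needed only for Theorem~\ref{thmLoc}. Set
$\varphi(y):=e^{-|y|^2/4}$ and $\omega(y):=|y|^2\varphi(y)$.

\begin{lemma}\label{lemW}
For $v\in H^\alpha(\R^n)$ we have, with integrals over $\R^n$,
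\begin{align}
\int\Gamma(\varphi,v)^2&\le C\int\omega\,\Gamma(v,v)+C\int\psi v^2,\label{W1}\\
\Bigl(\int\operatorname{div}(y\psi)\,v^2\Bigr)^2
&\le C\int\psi v^2\int\omega\,\Gamma(v,v).\label{W2}
\end{align}
Moreover, $\cL\varphi\in L_1(\R^n)$ and $\varphi+\omega+|\cL\varphi|\le C\psi^{1/2}$.
\end{lemma}

\begin{proof}
If $\alpha=1$, then \eqref{W1} follows from $|\nabla\varphi|^2\le\omega$, and
\eqref{W2} from integration by parts and the Cauchy inequality. The last assertion
is obvious for $\alpha=1$. For $\alpha<1$ it follows from the standard bound
$|\cL\varphi|\le C\psi$ for Schwartz functions.

Let $\alpha<1$ and $\zeta(x):=e^{-|x|^2/16}$. By Taylor's formula,
$$\varphi(x)-\varphi(y)=\nabla\varphi(x)\cdot(x-y)\,{\bf1}_{\{|x-y|<1\}}+\rho(x,y),$$
where $|\rho(x,y)|\le C\min(|x-y|^2,1)(\zeta(x)+\zeta(y))$. By the Cauchy inequality,
the contribution of the first term to $\Gamma(\varphi,v)$ is at most
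$C|\nabla\varphi|\Gamma(v,v)^{1/2}$. The function
$J(x):=\min(|x|^2,1)|x|^{-n-2\alpha}$ is integrable, so the squared $L_2$-norm of the
contribution of $\rho$ is at most
$$C\iint J(x-y)(\zeta^2(x)+\zeta^2(y))(v^2(x)+v^2(y))\,dy\,dx
\le C\int(\zeta^2+J*\zeta^2)v^2.$$
Since $\zeta^2+J*\zeta^2\le C\psi$, this proves \eqref{W1}.

Set $\bar v:=\int\omega\psi v/\int\omega\psi$, so that $\bar v^2\le C\int\psi v^2$.
The inequality $|x-y|^{-n-2\alpha}\ge c\psi(x)\psi(y)$ and Jensen's inequality give
$$\int\omega\,\Gamma(v,v)\ge c\iint\omega(x)\psi(x)\psi(y)(v(x)-v(y))^2\,dx\,dy
\ge c\int\psi(v-\bar v)^2.$$
The function $\operatorname{div}(y\psi)$ has integral zero and is bounded in modulus
by $C\psi$. Hence the integral on the left of \eqref{W2} equals
$\int\operatorname{div}(y\psi)(v-\bar v)(v+\bar v)$, and \eqref{W2} follows from the
Cauchy inequality.
\end{proof}

\subsection{Proofs of Theorem~\ref{thmCho} and Corollary~\ref{cor}}

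\begin{proof}[Proof of Theorem~\ref{thmCho}]
(i) The bilinear form
$Q(g,h):=\int_\Omega\int_\Omega g(x)h(y)|x-y|^{\gamma-n}\,dy\,dx$ is positive
semidefinite \cite[5.10]{LL01}, and $\Phi(v)=\frac1{2p}Q(|v|^p,|v|^p)$. Thus
\eqref{F1} holds with $\theta=2p$ and $C_0=0$, and Lemma~\ref{lemL} gives \eqref{B}.
Young's inequality $|v|^{p-1}|w|\le\eps|v|^p+C_\eps|w|^p$ and the Cauchy inequality
for $Q$ imply
\begin{equation}\label{Qest}
Q(|v|^p,|v|^{p-1}|w|)\le2\eps Q(|v|^p,|v|^p)+C(\eps)Q(|w|^p,|w|^p).
\end{equation}
This proves \eqref{F2}.

Let $m>n/\gamma$ and $\|v\|_r\le B$. By H\"older's inequality,
$$\|\cF(v)\|_\infty\le C\|v\|_{pm}^p\|v\|_\infty^{p-1}
\le C(B)(1+\|v\|_\infty^\varkappa),\qquad\varkappa:=p-1+\Bigl(p-\frac rm\Bigr)_+.$$
If $n\le2\alpha$, then $\varkappa<1+2\alpha r/n$ for $r$ large. If $n>2\alpha$, then
for $r=2^*$ and $m=n/\gamma$ this inequality is equivalent to the pair
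$$p<\frac{2n}{n-2\alpha},\qquad p<\frac{n+\gamma}{n-2\alpha}.$$
Both hold by assumption, so the inequality persists for nearby $r<2^*$ and
$m>n/\gamma$. Hence \eqref{F3} holds and Proposition~\ref{prop} applies.

(ii) We use the usual threshold argument. Let $\Omega$ be centered at the origin.
Since $p\ge2$, the problem is well posed in $L_\infty$ and preserves nonnegativity.
Zero is asymptotically stable, so its domain of attraction $\mathcal D$ is open.
Fix $0\le\phi\in C_c^\infty(\Omega)$, $\phi\not\equiv0$. For large $s$ we have
$E(s\phi)<0$, hence $s\phi\notin\mathcal D$ by Lemma~\ref{lemL}. Thus
$s^*:=\sup\{s>0:s\phi\in\mathcal D\}$ is positive and finite, and
$s^*\phi\notin\mathcal D$.

Suppose that \eqref{AE} holds for nonnegative global solutions. By continuous
dependence, the solution starting at $s^*\phi$ is global and bounded. Its
$\omega$-limit set contains a nonnegative steady state $v$, and $v\not\equiv0$
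because $s^*\phi\notin\mathcal D$. Testing the stationary equation with $v$ and
$x\cdot\nabla v$ gives
$$\int_{\partial\Omega}|\nabla v|^2|x|\,dS
=\Bigl(\frac{n+\gamma}p-(n-2)\Bigr)\int_\Omega|\nabla v|^2\,dx\le0,$$
which contradicts the Hopf lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use the following facts from \cite[Proposition~2.1 and Remark~2.1]{Q24}.
The problem is well posed in $X$, solutions depend continuously on $u_0$,
the domain of attraction of zero is open, and $\|u(t)\|_X\to\infty$ as
$t\to T_{max}$ if $T_{max}<\infty$. Moreover, there are $\delta_1,C>0$, depending
only on a bound for $\|u_0\|_X$, such that $T_{max}>\delta_1$, $\|u(t)\|_X\le C$ on
$[0,\delta_1]$ and $\|u(\delta_1)\|_\infty\le C$.

Applying Theorem~\ref{thmCho} from time $\delta_1$ on, we obtain \eqref{AE} and
\eqref{AE0} in $X$, and the latter implies (i). As in \cite{Q03}, the rest follows
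from \eqref{AE}. Indeed, $T_{max}$ is lower semicontinuous by continuous dependence.
If $u_{0,k}\to u_0$ and $T_{max}(u_{0,k})>T_{max}(u_0)+\delta$, then \eqref{AE}
bounds the corresponding solutions, and hence $u$, on $[0,T_{max}(u_0))$. This is
impossible, which proves (ii) and the closedness of $\mathcal G$. Global solutions
are bounded, so their $\omega$-limit sets consist of steady states. If
$0\in\omega(u_0)$, then $u_0$ lies in the domain of attraction of zero, hence in the
interior of $\mathcal G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmSPS}}

Set
$$G:=\|\nabla u\|_2^2,\quad Y:=\|u\|_2^2,\quad W:=\|u\|_{q+1}^{q+1},\quad
P:=\int_\Omega Vu^2\,dx,$$
where $V(x):=\lambda\int_\Omega u^2(y)|x-y|^{-1}\,dy$. Then
$$\Phi=\frac W{q+1}-\frac Y2-\frac P4,\qquad\langle\cF(u),u\rangle=W-Y-P.$$

{\it Step 1.} We show that for each $q\in(2,5)$, estimate \eqref{B} implies
$\|u(t)\|_\infty\le C$ on $[0,T')$. As in \cite{Q24}, the Hardy-Littlewood-Sobolev
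inequality and interpolation give
$$P\le C\|u\|_{12/5}^4\le C(B)W^{\frac2{3(q-1)}}\le\eps W+C(\eps,B)
\quad\hbox{if }\|u\|_2\le B.$$
Hence on bounded subsets of $L_2$, condition \eqref{F1} holds with $\theta=3$, and
$W+P\le CS$. Now \eqref{F2} follows from Young's inequality and \eqref{Qest} with
$p=2$. Since $\|V\|_\infty\le C\|u\|_r^2$ for $r>3$, condition \eqref{F3} holds with
$\varkappa=q$ and $r$ close to $6$. So Proposition~\ref{prop} applies.

It remains to prove \eqref{B}, and that negative energy forces $T<\infty$. (If the
energy stays nonnegative, then $T_{max}=\infty$ by \eqref{AE0}.) For $q\ge3$ both
follow from Lemma~\ref{lemL}, since \eqref{F1} holds with $\theta=4$ and $C_0=0$.
From now on $q\in(2,3)$, $\Omega$ is a ball centered at the origin and $u$ is radial.
The solution is classical for $t>0$. We use the following consequence of the
Pohozaev identity, proved in \cite[Step~2 of the proof of Theorem~1.1]{Q24}:
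\begin{equation}\label{Poh}
c(G+Y+W+P)\le C\|u_t\|_2^2+(q+1)E(u).
\end{equation}

{\it Step 2.} We show that there is $\eps=\eps(q)>0$ such that
\begin{equation}\label{Loj}
-E(u(t))\le CD^{1-\eps},\qquad D:=1+\|u_t(t)\|_2^2.
\end{equation}
Fix $t$ with $E(u(t))<0$. By \eqref{Poh}, $G+W+P\le CD$. Since $Y^2\le CP$, we also
have $Y\le CD^{1/2}$. Put $R:=D^{-\eps}$ and $\Lambda^2:=R^{-6}D^{1/2}$. We must
show that $-E\le CRD$.

Write $r=|x|$. Let $\chi(r)$ be equal to $1$ on $[0,R]$, to $0$ on $[2R,\infty)$,
and affine in between. Define
$$a(s):=\Bigl(1-\frac{\Lambda^2}{s^2}\Bigr)_+,\quad h:=\chi+(1-\chi)a(u),\quad
g(r):=\int_0^rh,\quad b(r):=\frac1r\int_0^r\chi.$$
Then $0\le h\le1$, $b$ is nonincreasing, $b=1$ on $[0,R]$ and $|b'|\le1/R$.
The one-dimensional measure $\ell$ of the set $\Sigma:=\{r:|u(r)|>\Lambda\}$
satisfies $\ell^3\le3\int_\Sigma r^2\,dr\le CY/\Lambda^2\le CR^6$. Therefore
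\begin{equation}\label{gb}
0\le g\le CR,\qquad0\le g/r-b\le CR.
\end{equation}

For a weight $\sigma$, let $G_\sigma,W_\sigma,P_\sigma$ be the integrals $G,W,P$
with $\sigma$ inserted. Take $\eps\le1/8$, so that $R^{-1}D^{3/4}\le RD$.
Testing the equation with $\sigma u$ and $hu$, we obtain
\begin{equation}\label{locN}
\begin{aligned}
G_\sigma+P_\sigma&=W_\sigma+O(RD)\quad\hbox{for }\sigma\in\{1,b,1-b\},\\
G_h+G_j+P_h&=W_h+O(RD),
\end{aligned}
\end{equation}
where $j:=(1-\chi)a'(u)u\le2(1-h)$.

Next we test with $gu_r$ and set
$e:=\frac12(u_r^2+u^2+Vu^2)-\frac1{q+1}|u|^{q+1}$. Integration by parts gives
$$\int_\Omega\Bigl(h+\frac{2g}r\Bigr)e\,dx-G_h+\frac12\int_\Omega u^2gV_r\,dx
=\int_\Omega gu_ru_t\,dx-\frac12\int_{\partial\Omega}gu_r^2\,dS\le CRD.$$
By Newton's theorem, $V(x)=\lambda\int u^2(y)\varrho^{-1}dy$ with
$\varrho:=\max(|x|,|y|)$. Using \eqref{gb} and $b(\varrho)\le b(|x|)$, we get
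$$-\frac12\int_\Omega u^2gV_r\,dx
=\frac\lambda4\iint\frac{g(\varrho)}\varrho\,\frac{u^2(x)u^2(y)}\varrho\,dy\,dx
\le\frac14P_b+CRD.$$
Let $\kappa:=\frac12-\frac1{q+1}$. By \eqref{locN}, up to terms $O(RD)$ we have
$\int be=\kappa W_b$, $\int he=\kappa W_h-\frac12G_j$ and $P_b=W_b-G_b$.
In addition $G_h+\frac12G_j\le G$. Since $q<3$, for $\eps$ small we also have
$$W-W_h\le\Lambda^2\int_\Omega|u|^{q-1}\,dx\le CR^{-6}D^{(q+1)/4}\le CRD.$$
Collecting these estimates and using \eqref{gb} once more, we arrive at
\begin{equation}\label{star}
\kappa W-G+\bigl(2\kappa-\tfrac14\bigr)W_b+\tfrac14G_b\le CRD.
\end{equation}
On the other hand, \eqref{locN} with $\sigma=1$ gives
\begin{equation}\label{Eq}
-4E=\frac{3-q}{q+1}W-G+O(RD).
\end{equation}

If $q\ge7/3$, then $\kappa\ge\frac{3-q}{q+1}$ and $2\kappa>\frac14$, so \eqref{star}
and \eqref{Eq} prove \eqref{Loj}.

Let $q<7/3$. For $r\ge R$, radial symmetry gives
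$u^2(r)\le CR^{-2}(YG)^{1/2}\le CR^{-2}D^{3/4}$. Hence, for $\eps$ small,
$$W_{1-b}\le Y\sup_{r\ge R}|u|^{q-1}\le CR^{1-q}D^{(3q+1)/8}\le CRD,$$
and $G_{1-b}\le CRD$ by \eqref{locN}. Now \eqref{star} yields
$$G\ge\Bigl(4\kappa-\frac13\Bigr)W-CRD=\frac{5q-7}{3(q+1)}W-CRD.$$
Since $5q-7\ge3(3-q)$ for $q\ge2$, \eqref{Loj} again follows from \eqref{Eq}.

{\it Step 3.} Set $z:=-E(u)$, so that $z'=\|u_t\|_2^2$. By \eqref{Poh}, $z'\ge cz$.
By \eqref{Loj}, there is $z_0>0$ such that $z'\ge cz^{1+\eps}$ whenever $z\ge z_0$.
Hence $T<\infty$ if $z$ is ever positive, and $T-t\le Cz(t)^{-\eps}$ if
$z(t)\ge z_0$. It follows that $|E(u)|\le C$ on $[t_1,T')$ and
$\int_{t_1}^{T'}\|u_t\|_2^2\,dt\le C$. By \eqref{Poh}, every subinterval of
$[t_1,T')$ of length $t_1$ contains a time $s$ with $Y(s)\le C$. Since
$\|u(t)-u(s)\|_2\le C|t-s|^{1/2}$, we obtain \eqref{B}. \qed

\subsection{Proof of Theorem~\ref{thmLoc}}

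Condition \eqref{AR} implies \eqref{F1}, so \eqref{B} and \eqref{good} hold. Set
$$\nu:=\frac2{p-1},\qquad\beta:=\nu+1-\frac n{2\alpha}.$$
Then $\beta=0$ if $n>2\alpha$, and $\beta>0$ otherwise. We will prove that
\begin{equation}\label{Mor}
\tau^{-\frac n{2\alpha}}\int_\Omega\psi\bigl(\tau^{-\frac1{2\alpha}}(x-x_0)\bigr)
u^2(x,t_0-\tau)\,dx\le C\tau^{-\nu}
\end{equation}
for all $x_0\in\R^n$, $t_0\in[2t_1,T')$ and $\tau\in(0,t_1/2]$. For this we use
\eqref{growth} only with $\eps=1$.

{\it Step 1.} {\it The weights.}
For $t\in[t_0-t_1,t_0)$ put $\tau:=t_0-t\le1$, $y:=\tau^{-1/(2\alpha)}(x-x_0)$ and
$$k(x,t):=\tau^\beta\varphi(y),\qquad
K:=-k_t=\tau^{\beta-1}\Bigl(\beta\varphi(y)+\frac{\omega(y)}{4\alpha}\Bigr)\ge0.$$
Define, with integrals in $x$ over $\R^n$,
$$G(t):=\int K\,\Gamma(u,u),\qquad N(t):=\tau^{\beta-2}\int\psi(y)u^2,\qquad
m(t):=\tau N(t).$$
We apply Lemma~\ref{lemW} to $u(\cdot,t)$ as a function of $y$. Under this change of
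variables $\Gamma$ and $\cL$ are multiplied by $\tau$. Since $\tau^\beta\le1$, we
obtain
\begin{equation}\label{err}
\begin{gathered}
\|\Gamma(k,u)\|_2^2+\|(K+\cL k)u\|_2^2\le C(G+N),\\
\tau^{\beta-2}\Bigl|\int(\operatorname{div}_y(y\psi))\,u^2\Bigr|\le C(GN)^{1/2}.
\end{gathered}
\end{equation}
Using $y\cdot\nabla\psi=\operatorname{div}(y\psi)-n\psi$, we compute
$$m'=-\nu N+\frac{\tau^{\beta-2}}{2\alpha}\int(\operatorname{div}_y(y\psi))\,u^2
+2\tau^{\beta-1}\int\psi(y)uu_t,$$
and therefore
\begin{equation}\label{m}
m'\le-\frac\nu2N+C(G+\|u_t\|_2^2).
\end{equation}

{\it Step 2.} {\it The weighted energy.}
For a Schwartz function $\eta$, $v\in D(\cA)$ and $w\in H$ we have
\begin{equation}\label{ibp}
\int\eta\,\Gamma(v,w)=\int w\,\bigl(\eta\cA v-\Gamma(\eta,v)\bigr),\qquad
2\int v\,\Gamma(\eta,v)=\int v^2\cL\eta.
\end{equation}
For $\alpha=1$ this is integration by parts, and for $\alpha<1$ it follows by
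symmetrizing the double integrals. Set
$$\mathcal E(t):=\frac12\int k\,\Gamma(u,u)-\int_\Omega kF(x,u).$$
This function is locally absolutely continuous, and
\begin{equation}\label{dE}
\mathcal E'=-\frac12G+\int_\Omega KF(x,u)-\int ku_t^2-\int u_t\,\Gamma(k,u).
\end{equation}
Indeed, the gradient term is differentiated by mollifying $u$ in time and using the
first identity in \eqref{ibp}. Its right-hand side is continuous in
$(v,w)\in D(\cA)\times L_2$, so we can pass to the limit and then use the equation.

Testing the equation with $Ku$ and using \eqref{ibp} and \eqref{AR}, we get
\begin{equation}\label{KN}
\theta\int_\Omega KF(x,u)\le G+\int Kuu_t+\frac12\int u^2\cL K+C_0\int_\Omega K.
\end{equation}
The term with $\cL K$ is cancelled by differentiating $\frac12\int u^2\cL k$.
More precisely, by \eqref{dE} and \eqref{KN}, the function
$\Psi:=\theta\mathcal E+\frac12\int u^2\cL k$ satisfies
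$$\Psi'\le-\Bigl(\frac\theta2-1\Bigr)G+\int(K+\cL k)uu_t
-\theta\int u_t\,\Gamma(k,u)+C_0\int_\Omega K.$$
By \eqref{err}, the two middle terms are at most $C\|u_t\|_2(G+N)^{1/2}$.
Combining this with \eqref{m} and Young's inequality, we find a small constant
$\sigma>0$ such that
\begin{equation}\label{Lyap}
(\Psi+\sigma m)'\le-c(G+N)+C\|u_t\|_2^2+C_0\int_\Omega K.
\end{equation}

{\it Step 3.} {\it Proof of \eqref{Mor}.}
By \eqref{B} and \eqref{good}, there is $t_*\in[t_0-t_1,t_0-t_1/2]$ with
$\|u(t_*)\|_H\le C$. Since $|F|\le C(1+|u|^{p+1})$ and $H\hookrightarrow L_{p+1}$,
we have $|\Psi(t_*)|+m(t_*)\le C$. Also
$\int_{t_*}^{t_0}\int_\Omega K=\int_\Omega k(\cdot,t_*)\le|\Omega|$.

We claim that $\Psi+\sigma m\to0$ as $t\to t_0$. Since $t_0<T$, the solution is
bounded near $t_0$ and $\Gamma(u,u)(t)\to\Gamma(u,u)(t_0)$ in $L_1(\R^n)$.
As $0\le k\le1$ and $k\to0$ a.e., we get $\mathcal E(t)\to0$. Moreover,
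$m+\int u^2|\cL k|\le C\|u(t)\|_\infty^2\tau^\nu\to0$. This proves the claim.

Integrating \eqref{Lyap} over $(t_*,t_0)$ and using \eqref{B}, we now obtain
$\int_{t_*}^{t_0}G\,dt\le C$. Then \eqref{m} gives $m\le C$ on $[t_*,t_0)$,
which is \eqref{Mor}.

{\it Step 4.} {\it Conclusion.}
By \eqref{ker}, the Cauchy inequality and \eqref{Mor},
$\|e^{-\tau\cA}u(t_0-\tau)\|_\infty\le C_1\tau^{-1/(p-1)}$. Thus \eqref{final} and
\eqref{growth} yield
$$\frac M2\le C_1\tau^{-1/(p-1)}+\tau(\eps M^p+C_\eps),$$
where $C_1$ does not depend on $\eps$. If $M$ is large, we may take
$\tau=(4C_1/M)^{p-1}$ and $\eps=\frac18(4C_1)^{1-p}$. Then $M\le CM^{1-p}$, so
$M\le C$. This proves \eqref{AE} and \eqref{AE0}. \qed

\begin{thebibliography}{99}

\bibitem{ABKQ08} N. Ackermann, T. Bartsch, P. Kaplick\'y and P. Quittner,
A priori bounds, nodal equilibria and connecting orbits in indefinite superlinear
parabolic problems, Trans. Amer. Math. Soc. 360 (2008), 3493--3539.

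\bibitem{BG60} R.M. Blumenthal and R.K. Getoor, Some theorems on stable processes,
Trans. Amer. Math. Soc. 95 (1960), 263--273.

\bibitem{CL84} T. Cazenave and P.-L. Lions, Solutions globales d'\'equations de la
chaleur semi lin\'eaires, Comm. Partial Differential Equations 9 (1984), 955--978.

\bibitem{CDZ07} K.-S. Chou, S.-Z. Du and G.-F. Zheng, On partial regularity of the
borderline solution of semilinear parabolic problems, Calc. Var. Partial
Differential Equations 30 (2007), 251--275.

\bibitem{G86} Y. Giga, A bound for global solutions of semilinear heat equations,
Comm. Math. Phys. 103 (1986), 415--421.

\bibitem{GK87} Y. Giga and R.V. Kohn, Characterizing blowup using similarity
variables, Indiana Univ. Math. J. 36 (1987), 1--40.

\bibitem{I12} I. Ianni, Local and global solutions for some parabolic nonlocal
problems, Nonlinear Anal. 75 (2012), 4904--4913.

\bibitem{I13} I. Ianni, Sign-changing radial solutions for the
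Schr\"odinger-Poisson-Slater problem, Topol. Methods Nonlinear Anal. 41 (2013),
365--385.

\bibitem{L73} H.A. Levine, Some nonexistence and instability theorems for solutions
of formally parabolic equations of the form $Pu_t=-Au+F(u)$, Arch. Rational Mech.
Anal. 51 (1973), 371--386.

\bibitem{LL01} E.H. Lieb and M. Loss, Analysis, 2nd ed., Amer. Math. Soc.,
Providence, 2001.

\bibitem{MTZ} H. Miura, J. Takahashi and E. Zhanpeisov, Blow-up rate for the
subcritical semilinear heat equation in non-convex domains, arXiv:2510.17229.

\bibitem{NST84} W.-M. Ni, P.E. Sacks and J. Tavantzis, On the asymptotic behavior of
solutions of certain quasilinear parabolic equations, J. Differential Equations 54
(1984), 97--120.

\bibitem{Q99} P. Quittner, A priori bounds for global solutions of a semilinear
parabolic problem, Acta Math. Univ. Comenian. 68 (1999), 195--203.

\bibitem{Q03} P. Quittner, Continuity of the blow-up time and a priori bounds for
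solutions in superlinear parabolic problems, Houston J. Math. 29 (2003), 757--799.

\bibitem{Q24} P. Quittner, A priori estimates of solutions to local and nonlocal
superlinear parabolic problems, arXiv:2412.05855.

\bibitem{QS26} P. Quittner and Ph. Souplet, Oscillatory blow-up and gradient
estimates for semilinear heat equations, arXiv:2608.14257.

\bibitem{S17} Ph. Souplet, Morrey spaces and classification of global solutions for
a supercritical semilinear heat equation in $\R^n$, J. Funct. Anal. 272 (2017),
2005--2037.

\end{thebibliography}

\end{document}
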